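# Derived Quot schemes are Grassmannians over a finite-dimensional algebra

Claude

*Autonomous unpublished manuscript*

## Introduction

**(0.1)** Let $X\subset\mathbb P^n$ be a smooth projective variety over a field $\mathbb K$, with homogeneous coordinate ring $A$, and let $\mathcal F$ be a coherent sheaf on $X$. A subsheaf $\mathcal K\subset\mathcal F$ with Hilbert polynomial $h$ is determined by a finite amount of linear algebra, namely by the submodule which it defines in
$$M_{[p,q]}=\bigoplus_{j=p}^qH^0(X,\mathcal F(j)),\qquad 0\ll p<q.$$
Graded $A$-modules concentrated in a window of length $w=q-p$ are modules over a finite-dimensional algebra $\Lambda_w$. In this way Grothendieck's scheme $Sub_h(\mathcal F)$ of subsheaves becomes a Grassmannian of $\Lambda_w$-submodules.

**(0.2)** Ciocan-Fontanine and Kapranov [CK] proposed to derive this description. In characteristic $0$ they attach to any finite-dimensional algebra $B$ and finite-dimensional $B$-module $M$ an explicit dg-manifold $RG_B(d,M)$. Its classical points are the $d$-dimensional submodules $V\subset M$, and its tangent cohomology is $\operatorname{Ext}^\bullet_B(V,M/V)$. Their main theorem [CK, 4.3.2] asserts that for $0\ll p\ll q$ the graded version of this construction, applied to $A$ and $M_{[p,q]}$, has tangent cohomology $\operatorname{Ext}^\bullet_X(\mathcal K,\mathcal F/\mathcal K)$.

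As reported in the introduction of [BKS1], the authors of [CK] later found this assertion to be false: a given $q$ yields the correct cohomology only in a bounded range of degrees. Borisov, Katzarkov and Sheshmani [BKS2] passed to the homotopy limit over all $q$ and proved, over $\mathbb C$, that it is represented by a dg-manifold of finite type. Adhikari [Ad] and Monavari, Pavia and Ricolfi [MPR] represented the derived Quot functor by a derived scheme. These results give up the description by a finite-dimensional algebra and a finite-dimensional module.

**(0.3)** We show that such a description exists. One keeps the module $M_{[p,q]}$ and enlarges the algebra. Moreover, a single algebra and a single window length serve all Quot schemes on $X$.

More precisely, for every $w\ge w_0(X\subset\mathbb P^n)$ we construct an ordinary finite-dimensional algebra $B$ with a surjection $B\to\Lambda_w$. Suppose that $\mathbb K$ has characteristic $0$. For all $\mathcal F$ and $h$ with $Sub_h(\mathcal F)\neq\emptyset$, and all $p\ge p_0(\mathcal F,h)$, the dg-manifold $RG_B(h,M_{[p,p+w]})$ has the following properties (Theorem 4.2.1).

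(0.3.1) Its degree $0$ truncation is the scheme $Sub_h(\mathcal F)$.

(0.3.2) Its tangent cohomology at $[\mathcal K]$ is $\operatorname{Ext}^i_X(\mathcal K,\mathcal F/\mathcal K)$ **for every** $i\ge0$.

(0.3.3) It represents the derived Quot functor.

The number $p_0$ is a classical regularity bound and does not depend on $w$. The algebra $B$ and the underlying equivalence of derived moduli functors exist in every characteristic. Behind them is a statement of independent interest (Corollary 3.1.2): *the bounded derived category of any smooth projective variety embeds fully faithfully into that of a finite-dimensional algebra.*

**(0.4)** The result is sharp in two respects (Proposition 4.3.1). For singular $X$ no algebra mapping to $\Lambda_w$ has the required property, whatever $w$ is. For connected smooth $X$ over an algebraically closed field, $B$ must have infinite global dimension unless $X$ is a linear subspace. In particular one cannot take $B=\Lambda_w$.

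We do not compute the least admissible $w$, which is at least $\dim X$. We also leave open whether singular $X$ can be treated by replacing the line bundles $\mathcal O(j)$ with other vector bundles.

**(0.5)** Section 1 describes the points of the classical Quot scheme in a window of fixed length. In Section 2 we introduce algebras which resolve the diagonal of $X$. Section 3, the core of the paper, constructs a finite-dimensional one. Section 4 applies it to derived Quot schemes.

**(0.6)** The derived Grassmannian is that of [CK, §3], a part of that paper which the error does not affect. The same windows were used for moduli of stable sheaves in [BCHR]. The use of a resolution of the diagonal goes back to Beilinson's treatment of $\mathbb P^n$ [Be]. The approximation of $A$ by an algebra with finitely many cells is in the spirit of Toën and Vaquié [TV]. For the $K$-theoretic obstruction to finite cell presentations of dg-categories, see Efimov [Ef]. We get around an obstruction of this kind by combining the familiar passage from $W$ to $W\oplus W[1]$, as in [TT], with an Eilenberg swindle. The swindle is arranged to be strictly periodic, so that a finite-dimensional algebra can encode it.

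## 1. The classical Quot scheme in a fixed window

**(1.1) Notation.** Let $\mathbb K$ be any field and $S=\mathbb K[x_0,\dots,x_n]$, $n\geq 1$. Let $X\subset\mathbb P^n$ be a nonempty closed subscheme, and let $A$ be the quotient of $S$ by its saturated ideal. For a linear form $f$ we write $X_f=\{f\ne0\}$.

We use the theorems of Macaulay and Gotzmann in the following form ([Go]; [BH, 4.2.10, 4.3.2, 4.3.3]).

**(1.1.1) Theorem.** *Let $\mathfrak h$ be the Hilbert polynomial of a projective scheme. There is an integer $t_0(\mathfrak h)$ with the following property. Let $S'$ be a polynomial ring over a field, let $t\ge t_0(\mathfrak h)$, and let $I_t\subset S'_t$ be a subspace of codimension $\mathfrak h(t)$ such that $S'_1I_t$ has codimension at least $\mathfrak h(t+1)$. Then $S'/S'I_t$ has Hilbert polynomial $\mathfrak h$.*

**(1.2) Submodules and subsheaves.** Fix $\mathcal F$ and $h$ with $Sub_h(\mathcal F)\ne\emptyset$. The next statement is a standard consequence of (1.1.1).

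**(1.2.1) Proposition.** *There is $p_0=p_0(\mathcal F,h)$ such that the following hold for all $q>p\ge p_0$ and all fields $\kappa\supset\mathbb K$.*

*(a) The sheaf $\mathcal F_\kappa$ and all its subsheaves $\mathcal K$ with Hilbert polynomial $h$ are $p$-regular.*

*(b) Every graded submodule $V\subset M_{[p,q]}\otimes\kappa$ with $\dim V_j=h(j)$ for $p\le j\le q$ equals $\bigoplus_{j=p}^qH^0(\mathcal K(j))$ for such a subsheaf $\mathcal K$.*

*Proof.* After a twist there is a surjection $\mathcal O_{\mathbb P^n}^r\to\mathcal F$. Call its kernel $\mathcal N$. Put $h'=h^{\mathcal F}-h$, where $h^{\mathcal F}$ is the Hilbert polynomial of $\mathcal F$.

Let $S'=S[y_1,\dots,y_r]$ and identify $S^r$ with $\bigoplus Sy_i$. A graded submodule $U\subset S^r$ gives an ideal $U+(y)^2\subset S'$ with quotient $S\oplus(S^r/U)(-1)$. Since $Sub_h(\mathcal F)\neq\emptyset$, it follows that
$$\mathfrak h(t)=\binom{t+n}{n}+h'(t-1)$$
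is a Hilbert polynomial. Choose $p_0\ge\max(1,t_0(\mathfrak h))$ such that $\mathcal N$ is $p_0$-regular and (a) holds. The latter is possible by [Mu, Lecture 14]; see also [CK, 1.2.3].

To prove (b), extend scalars to $\kappa$. For $j=p,p+1$ the map $S^r_j\to H^0(\mathcal F(j))$ is onto, so the preimage $U_j$ of $V_j$ has codimension $h'(j)$. The spaces $I_{j+1}=U_j\oplus((y)^2)_{j+1}$ have codimension $\mathfrak h(j+1)$ and satisfy $S'_1I_{p+1}\subset I_{p+2}$. By (1.1.1), the module $S^r/SU_p$ has Hilbert polynomial $h'$.

The space $U_p$ contains $H^0(\mathcal N(p))$, which generates $\mathcal N(p)$. Hence the subsheaf $\mathcal K\subset\mathcal F$ generated by $V_p$ has Hilbert polynomial $h$. By (a) and a dimension count, $V_p=H^0(\mathcal K(p))$. Regularity gives $V_j\supset A_{j-p}V_p=H^0(\mathcal K(j))$, and the dimensions again agree. ∎

## 2. Algebras which resolve the diagonal

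**(2.1) Windows.** Complexes are cohomological, and all dg-algebras lie in degrees $\le0$. The projective grading is called *weight*.

Let $C=\bigoplus_{i\ge0}C_i$ be a weight-graded dg-algebra with $C_0=\mathbb K$, and let $J\subset\mathbb Z$ be an interval. We denote by $C\langle J\rangle$ the matrix algebra with orthogonal idempotents $e_i$, $i\in J$, and
$$e_jC\langle J\rangle e_i=C_{j-i}.$$
For infinite $J$ we regard it as a dg-category, so that modules always satisfy $M=\bigoplus e_iM$. We put $\Lambda_w=A\langle[0,w]\rangle$.

An *algebra over $J$* is a dg-algebra $\Gamma=\bigoplus_{i,j\in J}e_j\Gamma e_i$ together with a homomorphism $\Gamma\to A\langle J\rangle$ preserving the $e_i$. Such a $\Gamma$ acts on the left on $\mathcal E=\bigoplus_{i\in J}\mathcal O_X(i)$ and on the right on $\mathcal E^\vee=\bigoplus_{j\in J}\mathcal O_X(-j)$. Put
$$\mathcal D(\Gamma)=\mathcal E^\vee\boxtimes^L_\Gamma\mathcal E .$$
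To be specific, this is the complex of quasicoherent sheaves on $X\times X$ whose sections on $X_f\times X_g$ form the normalized bar complex, relative to $\Sigma=\bigoplus\mathbb Ke_i$, computing $\mathcal E^\vee(X_f)\otimes^L_\Gamma\mathcal E(X_g)$. It is functorial in $\Gamma$ and $J$. The pairing of $\mathcal E^\vee$ with $\mathcal E$ gives a morphism $\varepsilon:\mathcal D(\Gamma)\to\mathcal O_\Delta$.

**(2.1.1) Definition.** *The algebra $\Gamma$ is resolving if $\varepsilon$ is a quasiisomorphism.*

This property is preserved by extending $\mathbb K$. It is also preserved by translating $J$ by an integer $m$, which tensors $\varepsilon$ with $\mathcal O(-m)\boxtimes\mathcal O(m)$.

**(2.2) The associated functors.** Let $B$ be an ordinary finite-dimensional algebra over $[0,w]$. For a simplicial commutative $\mathbb K$-algebra $T$ put $X_T=X\times\operatorname{Spec}T$. The functor
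$$\Phi_T:D_{qc}(X_T)\to D(B\otimes T),\qquad \Phi_T(\mathcal G)=R\Gamma(X_T,\mathcal E\otimes\mathcal G),$$
has the left adjoint $\Psi_T(V)=\mathcal E^\vee\otimes^L_BV$. Both commute with base change in $T$. We omit the subscript when $T=\mathbb K$.

**(2.2.1) Proposition.** *If $B$ is resolving, then $\Phi_T$ is fully faithful for every $T$.*

*Proof.* Apply flat base change and the projection formula to the terms of the bar complex. This identifies $\Psi_T\Phi_T$ with the integral functor whose kernel is $\mathcal D(B)\otimes T$. The counit of the adjunction is induced by $\varepsilon$, so it is an isomorphism. ∎

**(2.3) Triangular algebras.** Suppose that $J$ is divided into a lower interval $J_-$ and an upper interval $J_+$. Let
$$\Gamma=\begin{pmatrix}\Gamma_-&0\\ N&\Gamma_+\end{pmatrix}$$
be an algebra over $J$, where $\Gamma_\pm$ is an algebra over $J_\pm$ and $N$ is a $(\Gamma_+,\Gamma_-)$-bimodule. A word in the bar complex contains at most one letter from $N$. Separating the words without such a letter gives a natural exact sequence
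$$0\to\mathcal D(\Gamma_-)\oplus\mathcal D(\Gamma_+)\to\mathcal D(\Gamma)\to\bigl(\mathcal E_+^\vee\otimes^L_{\Gamma_+}N\otimes^L_{\Gamma_-}\mathcal E_-\bigr)[1]\to0.\tag{2.3.1}$$
Here $\mathcal E_\pm$ corresponds to $J_\pm$, and the two sheaves are placed on the two factors of $X\times X$.

**(2.4) Removing the differential.**

**(2.4.1) Proposition.** *Let $\Gamma$ be a resolving dg-algebra over $[0,w]$, of finite total dimension, which surjects onto $\Lambda_w$. Suppose that $e_j\Gamma e_i=0$ for $j<i$ and that each $e_i\Gamma e_i$ lies in degree $0$. Then there is an ordinary finite-dimensional resolving algebra $B$ which surjects onto $\Lambda_w$.*

*Proof.* Let $\Gamma$ lie in degrees $[-c,0]$. We take for $B$ the algebra whose modules are the dg-modules over $\Gamma$ lying in degrees $[-cw,0]$, with chain maps as morphisms.

Explicitly, let $\Gamma[\partial]=\Gamma\oplus\Gamma\partial$ be the graded algebra with $\deg\partial=1$, $\partial^2=0$ and $[\partial,a]=da$. Then $B$ is the quotient of the matrix algebra $\bigoplus_{r,s\in\mathbb Z}\Gamma[\partial]^{s-r}$ by the ideal generated by the diagonal idempotents with $r\notin[-cw,0]$. It is finite-dimensional. Killing also the idempotents with $r<0$ gives surjections $B\to H^0\Gamma\to\Lambda_w$. For a $B$-module $P$ we have $H^0\Gamma\otimes_BP=H^0P$.

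For a dg-module $M$ in degrees $\le0$ put
$$\Pi(M)=\Gamma\otimes_\Sigma\Bigl(M^0\oplus\bigoplus_{r<0}\bigl[M^r\xrightarrow{\ \mathrm{id}\ }M^r\bigr]\Bigr),$$
where the $r$th bracket lies in degrees $r,r+1$. If $M'$ lies in degrees $\le 0$, then morphisms $\Pi(M)\to M'$ are the same as graded $\Sigma$-linear maps $M\to M'$. Hence $\Pi(M)$ surjects onto $M$ and is projective in the abelian category of dg-modules in degrees $\le0$. As a dg-module, it is the direct sum of $\Gamma\otimes_\Sigma M^0$ and a contractible module.

Consider the condition that $e_jM$ lie in degrees $[-cj,0]$ for every $j$. It passes to submodules. By the hypotheses on $\Gamma$, it also passes from $M$ to $\Pi(M)$. Starting with a left $\Lambda_w$-module $V$ and applying $\Pi$ to successive kernels, we therefore obtain a resolution $P_\bullet\to V$ by projective $B$-modules. Its total complex is a semifree resolution of $V$ over $\Gamma$.

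Let $V'$ be a right $\Lambda_w$-module. Each complex $V'\otimes_\Gamma P_s$ has cohomology only in degree $0$, equal to $V'\otimes_{H^0\Gamma}H^0P_s=V'\otimes_BP_s$. Consequently
$$\operatorname{Tor}^B_s(V',V)\cong H^{-s}(V'\otimes^L_\Gamma V)\qquad\text{for all }s.$$
For $s=0$ this is the identity of $V'\otimes_{\Lambda_w}V$. Taking $V'=\mathcal E^\vee(X_f)$ and $V=\mathcal E(X_g)$, we find that $B$ is resolving. ∎

## 3. A finite-dimensional resolving algebra

**(3.1) The problem.** In this section $X$ is smooth over an arbitrary field $\mathbb K$. Our goal is the following.

**(3.1.1) Theorem.** *There is $w_0$ such that for every $w\ge w_0$ some ordinary finite-dimensional resolving algebra $B$ surjects onto $\Lambda_w$.*

Together with (2.2.1) this gives:

**(3.1.2) Corollary.** *For such $B$, the functor $\mathcal G\mapsto\bigoplus_{j=0}^wR\Gamma(X,\mathcal G(j))$ from $D^b(\operatorname{coh}X)$ to $D^b(B\text{-mod})$ is fully faithful.*

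**(3.2) Idea of the construction.** We first replace $A$ by a dg-algebra $C$ with finitely many cells which agrees with $A$ in degrees $>-k$. Windows of $C$ resolve the diagonal up to an error near degree $-k$. Gluing two windows along a bimodule pushes the error below degree $-2k$.

The gap between these two degrees allows us to cut off a resolution of the bimodule, leaving a single vector bundle as the error. We cancel this bundle with a periodic tail, and then fold the tail into a quiver with an oriented cycle.

The constants are
$$\nu=(n+1)^2-1,\qquad k=3\nu+3,\qquad \ell=k+n+\nu+3 .$$
Note that $\dim(X\times X)\le\nu$ and $\ell+\nu+1\le2k$.

**(3.3) An approximation with finitely many cells.** There is a weight-graded dg-algebra
$$C=S\otimes\operatorname{Tens}(Y)\twoheadrightarrow A$$
with the following properties:

- $S$ is central and the differential is $S$-linear;
- $Y$ is finite-dimensional, of positive weights, and lies in degrees $[-k,-1]$;
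- the kernel of $C\to A$ has cohomology only in degrees $\le-k$.

Indeed, first adjoin to $S$ noncommuting variables of degree $-1$ which kill generators of the ideal of $X$. Then kill $H^{-1},\dots,H^{-k+1}$ in turn. At each stage the component of any given degree is a finitely generated $S$-module, so finitely many variables suffice. Each weight component $C_i$ has finite total dimension, and $C_0=\mathbb K$.

**(3.3.1) Lemma.** *The cohomology of $\mathbb K\otimes^L_C\mathbb K$ is finite-dimensional and lies in degrees $\ge-(k+n+2)$.*

*Proof.* The quotient $\bar C=C/(x_0,\dots,x_n)=\operatorname{Tens}(Y)$ has a Koszul resolution over $C$ of length $n+1$. The kernel of $\bar C\to\mathbb K$ is the semifree $\bar C$-module $\bar C\otimes Y$. Hence, in the derived category, $\mathbb K$ is a finite iterated extension of weight twists of modules $C[t]$ with $0\le t\le(n+1)+(k+1)$. ∎

Let $u\geq1$ be an upper bound for the weights occurring in this cohomology.

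**(3.3.2) Lemma.** *(a) For every interval $J$, the complex $\mathcal D(C\langle J\rangle)$ has no cohomology in degrees $<-(k+n+2)$.*

*(b) If $J\subset J'$ and $J$ is finite with at least $u$ elements, then $\mathcal D(C\langle J\rangle)\to\mathcal D(C\langle J'\rangle)$ is a quasiisomorphism.*

*Proof.* Let $\mathrm{Bar}$ be the normalized bar complex computing $\mathbb K\otimes^L_C\mathbb K$. As a graded sheaf,
$$\mathcal D(C\langle J\rangle)=\bigoplus_{i\le j\text{ in }J}\bigl(\mathcal O(-j)\boxtimes\mathcal O(i)\bigr)\otimes\mathrm{Bar}_{j-i}.$$
The differential is that of $\mathrm{Bar}$ plus terms which decrease $j-i$. Filtering by $j-i$ and using (3.3.1) gives (a).

For (b), first let $J=[a,b-1]$ and $J'=[a,b]$. The cokernel of our map is
$$\mathcal O(-b)\boxtimes\bigoplus_{a\le i\le b}\mathrm{Bar}_{b-i}\otimes\mathcal O(i).$$
For $i<a$ we have $b-i>u$, so $\mathrm{Bar}_{b-i}$ is acyclic. We may thus extend the sum to all $i\le b$ without changing its cohomology. The sections of the extended sum on $X_g$ form the weight $b$ part of $\mathbb K\otimes^L_CA_g$. This complex is acyclic, because the central element $g$ acts by zero on $\mathbb K$ and invertibly on $A_g$.

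Adding a point at the lower end of $J$ is symmetric. The general case follows by iterating and passing to the union. ∎

**(3.4) Gluing two windows.** Put $C_-=C\langle(-\infty,0]\rangle$ and $C_+=C\langle[1,\infty)\rangle$. From now on a *bimodule* is a dg-bimodule over $(C_+,C_-)$. Let $\Theta$ be the bimodule with $e_j\Theta e_i=A_{j-i}$ for $i\le0<j$. Then
$$\Gamma_\infty=\begin{pmatrix}C_-&0\\ \Theta&C_+\end{pmatrix}$$
is an algebra over $\mathbb Z$.

**(3.4.1) Proposition.** *The morphism $\varepsilon$ identifies $H^0\mathcal D(\Gamma_\infty)$ with $\mathcal O_\Delta$, and $H^r\mathcal D(\Gamma_\infty)=0$ for $-2k-1\le r\le-1$.*

*Proof.* On $X_f\times X_g$ we have to compute $A_f\otimes^LA_g$, where all tensor products are over $\Gamma_\infty$. Consider the left and right modules
$$E=\varinjlim_{i\to-\infty}\Gamma_\infty e_i,\qquad E'=\varinjlim_{j\to+\infty}e_j\Gamma_\infty .$$
The transition maps are right multiplication by $g$ and left multiplication by $f$, respectively. Write $\bar a$ for the image of $a$ in $A$. The maps $a\mapsto\bar ag^i$ and $a\mapsto f^{-j}\bar a$ give exact sequences
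$$0\to I\to E\to A_g\to0,\qquad 0\to I'\to E'\to A_f\to0.$$

At a vertex $j\ge1$, the map $E\to A_g$ is bijective. At a vertex $j\le0$, it is $(C_g)_j\to(A_g)_j$. Likewise $E'\to A_f$ is bijective at vertices $i\le0$, and is $(C_f)_{-i}\to(A_f)_{-i}$ at vertices $i\ge1$. So $I$ and $I'$ have cohomology only in degrees $\le-k$, and
$$I'\otimes^LE=\varinjlim_{i\to-\infty}I'e_i=0.$$
It follows that $I'\otimes^LA_g\simeq(I'\otimes^LI)[1]$ has cohomology only in degrees $\le-2k-1$.

On the other hand, $E'\otimes^LA_g=\varinjlim_j(A_g)_j$, and the pairing identifies this with $(A_{fg})_0=\mathcal O_\Delta(X_f\times X_g)$. The triangle
$$I'\otimes^LA_g\to E'\otimes^LA_g\to A_f\otimes^LA_g$$
completes the proof. ∎

Bimodules are the same as bigraded dg-modules over $C^e=C\otimes C^{op}$ supported in a quadrant. Call a bimodule *cellular* if it is bounded above and, after forgetting the differential, is a direct sum of shifts of bimodules $C_+e_j\otimes e_iC_-$. Call it *finite cellular* if the sum is finite.

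The differential of a generator involves only generators of higher degree, so cellular bimodules are semifree. For a cellular bimodule $P$, the *realization*
$$|P|=\mathcal E^\vee_+\otimes_{C_+}P\otimes_{C_-}\mathcal E_-$$
therefore computes the derived tensor product. A generator of degree $r$ at position $(j,i)$ contributes a summand $\mathcal O(-j)\boxtimes\mathcal O(i)$ to $|P|^r$.

The bimodule $\Theta$ is generated by $e_1\Theta e_0$, and each degree of $C^e$ is a finitely generated $S\otimes S$-module. So there is a cellular resolution $L\to\Theta$ in degrees $\le0$ with finitely many generators in each degree. Let $L^{(m)}\subset L$ be spanned by the generators of degree $\ge-m$.

**(3.4.2) Corollary.** *The complex of vector bundles $|L|$ is exact in all degrees $r$ with $-\ell-\nu-1\le r\le-\ell+\nu$.*

*Proof.* Such $r$ satisfy $-2k\le r\le-(k+n+3)$. By (2.3.1) there is an exact sequence
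$$H^{r-1}\mathcal D(\Gamma_\infty)\to H^r|L|\to H^r\mathcal D(C_-)\oplus H^r\mathcal D(C_+).$$
The outer terms vanish by (3.4.1) and (3.3.2)(a). ∎

**(3.5) Lifting morphisms.** Let $z_0,\dots,z_\nu$ be the elements $x_i\otimes x_j$ of the central subalgebra $S\otimes S\subset C^e$. Their nonvanishing loci form an affine cover of $X\times X$.

Remove the degree $0$ term from the Koszul complex of $z_0^a,\dots,z_\nu^a$, and shift the rest to degrees $[-\nu,0]$. Call the result $K(a)$. It has an augmentation $K(a)\to S\otimes S$. For finite cellular $P$, the bimodule
$$P^{[a]}=K(a)\otimes_{S\otimes S}P$$
is again finite cellular, and $|P^{[a]}|\to|P|$ is a quasiisomorphism. We use it to identify $|P^{[a]}|$ with $|P|$ in $D(X\times X)$.

**(3.5.1) Lemma.** *Let $P_1,P_2$ be finite cellular bimodules, and suppose that the degrees of all their generators differ by at most $k-\nu$. Then any morphism $|P_1|\to|P_2|$ in $D(X\times X)$ is, for all $a\gg0$, the realization of a morphism of bimodules $P_1^{[a]}\to P_2$.*

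*Proof.* Let $\mathcal H=\operatorname{Hom}_{C^e}(P_1,P_2)$, with all weights allowed. Let $\bar{\mathcal H}$ be the corresponding complex after base change to $A\otimes A$. Write $\check C$ for the weight $(0,0)$ part of the alternating Čech complex with respect to $z_0,\dots,z_\nu$. Then $\check C(\bar{\mathcal H})$ computes $R\operatorname{Hom}_{X\times X}(|P_1|,|P_2|)$. The usual description of the Čech complex as a limit of Koszul complexes gives
$$\check C(\mathcal H)=\varinjlim_a\operatorname{Hom}_{C^e}(P_1^{[a]},P_2)_{(0,0)} .$$
Under these identifications, $H^0\check C(\mathcal H)\to H^0\check C(\bar{\mathcal H})$ is the realization map. We must show that it is onto.

The kernel $\mathfrak j$ of $C^e\to A\otimes A$ has cohomology only in degrees $\le-k$. The kernel of the surjection $\mathcal H\to\bar{\mathcal H}$ is a finite iterated extension of weight twists of complexes $\mathfrak j[t]$ with $|t|\le k-\nu$. So its cohomology lies in degrees $\le-\nu$. The Čech complex has length $\nu$, hence $H^1\check C$ of this kernel is zero. ∎

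**(3.6) The periodic tail.** Put $N_0=L^{(\ell)}$.

**(3.6.1) Proposition.** *There are finite cellular bimodules $N_1,N_2$, lying in negative degrees, and a complex of bimodules*
$$N_\bullet=\Bigl\{\cdots\xrightarrow{\partial_2}N_1\xrightarrow{\partial_3}N_2\xrightarrow{\partial_2}N_1\xrightarrow{\partial_3}N_2\xrightarrow{\partial_2}N_1\xrightarrow{\partial_1}N_0\Bigr\}$$
*such that $H^r|\operatorname{Tot}N_\bullet|=0$ for $r\le-\ell$, while $H^r|N_0|\to H^r|\operatorname{Tot}N_\bullet|$ is bijective for $r>-\ell$.*

*Proof.* **Step 1: the bundle to be cancelled.** The complex $|N_0|$ lies in degrees $[-\ell,0]$. Put $W=H^{-\ell}|N_0|$. By (3.4.2) the sequence
$$0\to W\to|L|^{-\ell}\to\cdots\to|L|^{-\ell+\nu}$$
is exact. Since $X\times X$ is regular of dimension $\le\nu$, the sheaf $W$ is locally free. This is the only place in this section where smoothness is used.

Let $F=(L^{(\ell+\nu+2)}/L^{(\ell)})[-1]$, and let $\delta:F\to N_0$ be the attaching morphism given by the differential of $L$. The generators of $F$ lie in degrees $[-\ell-\nu-1,-\ell]$. By (3.4.2), the complex $|F|$ has cohomology only at its two ends, and $\delta$ identifies $H^{-\ell}|F|$ with $W$. Call the other cohomology sheaf $W'$. As
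$$\operatorname{Ext}^{\nu+2}(W,W')=H^{\nu+2}(X\times X,W^\vee\otimes W')=0,$$
there is a splitting
$$|F|\simeq W[\ell]\oplus W'[\ell+\nu+1].$$

**Step 2: the building blocks.** By (3.5.1), the projector onto the second summand is realized by a morphism $F^{[a]}\to F$. Let $P$ be its cone. The generators of $P$ lie in degrees $[-\ell-2\nu-2,-\ell]$, and
$$|P|\simeq W[\ell]\oplus W[\ell+1].$$

The degrees of the generators of $F$, $P$ and $P[1]$ differ by at most $2\nu+3=k-\nu$. Put $P'=P^{[b]}$ with $b\gg0$. Then (3.5.1) provides morphisms
$$\gamma:P'\to F,\qquad\beta:P'\to P[1],\qquad\alpha:P'[1]\to P$$
with the following realizations. The morphism $|\gamma|$ is the identity on the common summand $W[\ell]$. The morphisms $|\beta|$ and $|\alpha|$ are the identity on the common summand $W[\ell+1]$. All other components are zero.

Put $N_1=\operatorname{Cone}(\beta)[-1]$ and $N_2=\operatorname{Cone}(\mathrm{id}_{P'})$. There are exact sequences of bimodules
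$$0\to P\to N_1\to P'\to0,\qquad 0\to P'\to N_2\to P'[1]\to0 .$$
Define
$$\begin{aligned}
\partial_1&:\ N_1\to P'\xrightarrow{\gamma}F\xrightarrow{\delta}N_0,\\
\partial_2&:\ N_2\to P'[1]\xrightarrow{\alpha}P\to N_1,\\
\partial_3&:\ N_1\to P'\to N_2 .
\end{aligned}$$
The two exact sequences show that $\partial_1\partial_2$, $\partial_3\partial_2$ and $\partial_2\partial_3$ are strictly zero.

**Step 3: the cancellation.** The complex $|N_2|$ is acyclic. In the cohomology sequence of $|N_1|$, the connecting map $H^{-\ell-1}|P'|\to H^{-\ell}|P|$ is induced by $\beta$ and is bijective. So the only cohomology sheaves of $|N_1|$ are
$$H^{-\ell}|N_1|=H^{-\ell}|P'|=W,\qquad H^{-\ell-1}|N_1|=H^{-\ell-1}|P|=W.$$

Consider the spectral sequence of the double complex $|N_\bullet|$, numbering the columns $0,1,2,\dots$ from the right. It converges because the double complex lies in a quadrant. On the first page, column $0$ is $H^\bullet|N_0|$ and the other even columns vanish. Each odd column has a copy of $W$ in rows $-\ell$ and $-\ell-1$.

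In row $-\ell$, the differential $d_1$ from column $1$ to column $0$ is induced by $\delta\gamma$, so it is bijective.

For odd $s$, the differential $d_2$ goes from row $-\ell$ of column $s+2$ to row $-\ell-1$ of column $s$. To compute it, take a local cocycle of $|N_1|$ with image $z$ in $|P'|$. Its image under $\partial_3$ is the coboundary of the copy of $z$ in $|P'[1]|$, and $\partial_2$ sends this copy to $\alpha(z)$. Thus $d_2$ is, up to sign, the bijection induced by $\alpha$.

The third page therefore consists of the sheaves $H^r|N_0|$, $r>-\ell$, in column $0$. ∎

**(3.7) Proof of Theorem 3.1.1.** Let $R$ be the six-dimensional algebra whose left modules are the diagrams
$$V_0\xleftarrow{\ \partial_1\ }V_1\ \underset{\partial_2}{\overset{\partial_3}{\rightleftarrows}}\ V_2$$
in which every composite of two arrows is zero. Denote its vertex idempotents by $\rho_0,\rho_1,\rho_2$, and let $R\to\mathbb K$ be the character of the vertex $0$.

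As a left module, $\mathbb K=R\rho_0$ is projective. As a right module, it has the projective resolution
$$\cdots\to\rho_2R\to\rho_1R\to\rho_2R\to\rho_1R\to\rho_0R,$$
whose maps are left multiplications by the arrows. The bimodule $N=N_0\oplus N_1\oplus N_2$ carries a commuting left action of $R$, and we obtain
$$\mathbb K\otimes^L_R\mathbb K\simeq\mathbb K,\qquad\mathbb K\otimes^L_RN\simeq\operatorname{Tot}N_\bullet .\tag{3.7.1}$$

Choose finite intervals $J_-=[-m,0]$ and $J_+=[1,m']$, each with at least $u$ elements, such that the positions of all generators of $N$ lie in $J_+\times J_-$. The length $w=m+m'$ of $J=J_-\cup J_+$ can be any sufficiently large integer. Restrict the $N_s$ to $J_+\times J_-$, keeping the same names. They become finite-dimensional. They remain semifree on the same generators, so their realizations do not change. Define
$$\Gamma_0=\begin{pmatrix}C\langle J_-\rangle&0\\ N_0&C\langle J_+\rangle\end{pmatrix}\ \subset\ \Gamma=\begin{pmatrix}C\langle J_-\rangle&0\\ N&R\otimes C\langle J_+\rangle\end{pmatrix}.$$

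The maps $C\to A$, $R\to\mathbb K$ and $N\to N_0\to\Theta$ define a surjective homomorphism $\Gamma\to A\langle J\rangle$. Compatibility with the action of $R$ holds because $\partial_1(N_1)$ lies in negative degrees and so maps to zero in $\Theta$. We claim that $\Gamma$ is resolving.

Compare the sequences (2.3.1) along the homomorphisms $\Gamma\leftarrow\Gamma_0\to\Gamma_\infty$. On the first terms, both maps are quasiisomorphisms, by (3.7.1) with the Künneth formula and by (3.3.2)(b) respectively. On the last terms, by (3.7.1), they are the shifts of
$$|\operatorname{Tot}N_\bullet|\longleftarrow|N_0|\longrightarrow|L| .$$
Both of these are bijective on $H^r$ for $r>-\ell$. The five lemma gives
$$H^r\mathcal D(\Gamma)\cong H^r\mathcal D(\Gamma_0)\cong H^r\mathcal D(\Gamma_\infty),\qquad r>-\ell,$$
compatibly with $\varepsilon$. Since $\ell\le2k$, Proposition 3.4.1 shows that $\varepsilon$ is bijective on $H^r\mathcal D(\Gamma)$ for $r>-\ell$.

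Now let $r\le-\ell$. The first term of (2.3.1) has no cohomology in degree $r$, by (3.3.2)(a). So $H^r\mathcal D(\Gamma)$ embeds into $H^{r+1}|\operatorname{Tot}N_\bullet|$. For $r<-\ell$ this sheaf vanishes by (3.6.1). For $r=-\ell$ it equals $H^{-\ell+1}|L|$, which vanishes by (3.4.2). This proves the claim.

Finally, translate $J$ to $[0,w]$. The algebra $\Gamma$ is finite-dimensional, $e_j\Gamma e_i=0$ for $j<i$, and each $e_i\Gamma e_i$ is $\mathbb K$ or $R$. Proposition 2.4.1 produces the required algebra $B$. ∎

## 4. Derived Quot schemes

**(4.1) The two moduli functors.** Let $X$ be smooth, and fix $w\ge w_0$ and $B$ as in (3.1.1). Let $\mathcal F$, $h$ and $p\ge p_0(\mathcal F,h)$ be as in (1.2), and put $M=M_{[p,p+w]}$. It is a $B$-module through $B\to\Lambda_w$. For a simplicial commutative $\mathbb K$-algebra $T$ we define two $\infty$-groupoids.

The objects of $\mathbf{RSub}_h(\mathcal F)(T)$ are the morphisms $\mathcal K\to\mathcal F_T$ of perfect complexes on $X_T$ with the following property: the derived base change along each map from $T$ to a field is the inclusion of a subsheaf with Hilbert polynomial $h$. By the fibrewise criterion of flatness, this means that the cone is a $T$-flat quotient of $\mathcal F_T$ with Hilbert polynomial $h^{\mathcal F}-h$. So $\mathbf{RSub}_h(\mathcal F)$ is the derived Quot functor of [Ad] and [MPR].

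The objects of $\mathbf{RG}_B(h,M)(T)$ are the morphisms $V\to M\otimes T$ in $D(B\otimes T)$, with $V$ perfect over $T$, having the following property: the derived base change along each map from $T$ to a field is the inclusion of a submodule with dimension vector $(h(p),\dots,h(p+w))$.

**(4.1.1) Theorem.** *Over any field $\mathbb K$, the functor $\mathcal K\mapsto\Phi_T(\mathcal K(p))$ gives an equivalence $\mathbf{RSub}_h(\mathcal F)\simeq\mathbf{RG}_B(h,M)$.*

*Proof.* After twisting $\mathcal F$ we may assume $p=0$. The functor $\Phi_T$ takes perfect complexes to $T$-perfect modules and commutes with base change. By (1.2.1)(a), we have $\Phi_T(\mathcal F_T)=M\otimes T$, and $\Phi_T$ maps the first groupoid to the second. This map is natural in $T$, and it is fully faithful by (2.2.1).

Let $V\to M\otimes T$ be an object of the second groupoid. The bar complex presents $\Psi_TV$ as the geometric realization of the perfect complexes $\mathcal E^\vee\otimes B^{\otimes s}\otimes V$, which are uniformly bounded above. So $\Psi_TV$ is pseudocoherent, and hence $\Phi_T\Psi_TV$ is pseudocoherent over $T$.

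Let $T\to\kappa$ be a map to a field. By (1.2.1)(b), the morphism $V_\kappa\to M_\kappa$ is the image under $\Phi_\kappa$ of an inclusion $\mathcal K\subset\mathcal F_\kappa$ with Hilbert polynomial $h$. Since $\Phi_\kappa$ is fully faithful, $\Psi_\kappa V_\kappa\simeq\mathcal K$, and the unit $V_\kappa\to\Phi_\kappa\Psi_\kappa V_\kappa$ is an isomorphism.

The cone of the unit $V\to\Phi_T\Psi_TV$ is thus pseudocoherent and has zero fibres. By Nakayama's lemma it is zero. Moreover, $\Psi_TV$ is perfect: it is pseudocoherent, and its derived fibres at points of $X_T$ lie in degrees $[-\dim X,0]$ because $X$ is smooth. Therefore
$$\Psi_TV\to\Psi_T\Phi_T\mathcal F_T\simeq\mathcal F_T$$
is an object of the first groupoid which maps to the given one. ∎

**(4.2) The dg-manifold.** Assume now that $\mathbb K$ has characteristic $0$. We use the dg-manifold $RG_B(d,M)$ of [CK, 3.9], in its model given by the bar construction. By [CK, Theorem 3.9.2], its degree $0$ truncation is the scheme of $d$-dimensional submodules of $M$, and
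$$H^iT^\bullet_{[V]}RG_B(d,M)=\operatorname{Ext}^i_B(V,M/V).$$

Take $d=\sum_{j=p}^{p+w}h(j)$. The scheme of submodules is a disjoint union of pieces indexed by dimension vectors. Let $RG_B(h,M)$ be the open dg-submanifold obtained by deleting all pieces except the one indexed by $(h(p),\dots,h(p+w))$. We can now state the main result.

**(4.2.1) Theorem.** *Let $X\subset\mathbb P^n$ be smooth over a field of characteristic $0$. For every $w\ge w_0(X\subset\mathbb P^n)$ there is a finite-dimensional algebra $B$, surjecting onto $\Lambda_w$, with the following property. For every coherent sheaf $\mathcal F$, every $h$ with $Sub_h(\mathcal F)\neq\emptyset$, and every $p\ge p_0(\mathcal F,h)$:*

*(a) $\pi_0RG_B(h,M_{[p,p+w]})\cong Sub_h(\mathcal F)$ as schemes.*

*(b) For every subsheaf $\mathcal K\subset\mathcal F$ with Hilbert polynomial $h$ and every $i\ge0$, the natural map*
$$\operatorname{Ext}^i_X(\mathcal K,\mathcal F/\mathcal K)\longrightarrow H^iT^\bullet_{[\mathcal K]}RG_B(h,M_{[p,p+w]})$$
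*is an isomorphism.*

*(c) The derived scheme associated with $RG_B(h,M_{[p,p+w]})$ represents $\mathbf{RSub}_h(\mathcal F)$. In particular, up to canonical equivalence it does not depend on $p$, $w$ or $B$.*

*Proof.* Take $B$ from (3.1.1). Part (a) is Theorem 4.1.1 for ordinary algebras $T$.

For (b), let $V=\Phi(\mathcal K(p))$. Then $M/V=\Phi((\mathcal F/\mathcal K)(p))$, and the map in question is the map to $\operatorname{Ext}^i_B(V,M/V)$ induced by $\Phi$. It is bijective by (2.2.1).

For (c), by (4.1.1) it suffices to check that $RG_B(h,M)$ represents $\mathbf{RG}_B(h,M)$. This amounts to unwinding the construction of [CK]. We may use commutative dg-algebras $T$ as test objects. Both sides map to the ordinary Grassmannian $G(d,M)$, which represents the analogous functor without the action of $B$. Work over an affine open set on which the tautological bundle is trivial, with fibre $V_0$. A lift of a $T$-point $\iota:V_0\otimes T\to M\otimes T$ to $\mathbf{RG}_B$ consists of:

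1. a $B\otimes T$-module structure on $V_0\otimes T$, that is, a point of the mapping space of dg-algebras $\operatorname{Map}(B,\operatorname{End}(V_0)\otimes T)$;
2. a point of the homotopy fibre over $\iota$ of
$$\operatorname{Map}_{B\otimes T}(V_0\otimes T,M\otimes T)\to\operatorname{Map}_T(V_0\otimes T,M\otimes T).$$

Let $\widetilde B\to B$ be a quasifree resolution. The dg-scheme $\operatorname{RAct}(B,V_0)$ of [CK, 3.3.7] has a quasifree coordinate ring, and maps from this ring to $T$ are the homomorphisms $\widetilde B\to\operatorname{End}(V_0)\otimes T$. Apply this with $T$ tensored with the polynomial differential forms on simplices. It follows that $\operatorname{RAct}(B,V_0)$ represents the datum 1.

The derived linearity locus is defined in [CK, 3.8.1] as the derived fibre product which represents the datum 2. By [CK, 3.9.1], the dg-manifold $RG_B$ is this locus over the relative $\operatorname{RAct}$.

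In [CK] the unit of $B$ is not required to act as the identity. This amounts to replacing $B$ by $\mathbb K\times B$ and does not change the functor. Indeed, the additional summand of $V$ maps fibrewise injectively to the corresponding summand of $M$, which is zero. Restricting to the given dimension vector proves (c). ∎

**(4.3) Sharpness.** We return to an arbitrary nonempty closed subscheme $X\subset\mathbb P^n$ and to arbitrary characteristic.

**(4.3.1) Proposition.** *Let $B$ be an ordinary finite-dimensional resolving algebra over $[0,w]$.*

*(a) The scheme $X$ is smooth, and $\dim X\le w$.*

*(b) If $\mathbb K$ is algebraically closed, $X$ is connected and $B$ has finite global dimension, then $X$ is a linear subspace of $\mathbb P^n$.*

*Proof.* We may assume that $\mathbb K$ is algebraically closed. Let $\mathcal O_x$ be the skyscraper sheaf at a closed point $x$.

(a) The functor $\Phi$ factors through $D(\Lambda_w)$. The algebra $\Lambda_w$ is triangular with $w+1$ diagonal entries equal to $\mathbb K$, so its global dimension is at most $w$. Since $\Phi\mathcal O_x$ is a module, the map
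$$\operatorname{Ext}^{w+1}_X(\mathcal O_x,\mathcal O_x)\to\operatorname{Ext}^{w+1}_B(\Phi\mathcal O_x,\Phi\mathcal O_x)$$
is zero. It is bijective by (2.2.1), so its source vanishes. Hence the local ring at $x$ is regular of dimension at most $w$.

(b) Apply $\Psi$ to a finite projective resolution of $\Phi\mathcal O_x$. We obtain a finite resolution of $\mathcal O_x$ by direct summands of sums of copies of $\mathcal E^\vee$. By the Krull–Schmidt theorem, these are sums of line bundles $\mathcal O(-j)$.

Let $\chi$ be the Hilbert polynomial of $X$, and let $\tau$ be the shift operator $\chi(t)\mapsto\chi(t-1)$. Taking Hilbert polynomials gives $c(\tau)\chi=1$ for some $c\in\mathbb Z[\tau]$. Write $c=(1-\tau)^ec'$ with $c'\in\mathbb Z[\tau]$ and $c'(1)\ne0$. Comparing degrees gives $e=\dim X$, and then $c'(1)\deg X=1$. So $X$ is a smooth connected variety of degree $1$, that is, a linear subspace. ∎

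**(4.3.2) Remark.** By (3.1.1) and (4.3.1)(a), a projective scheme admits a finite-dimensional resolving algebra if and only if it is smooth. The proof of (a) also shows directly that smoothness cannot be dropped from (4.2.1). Let $x$ be a singular point, $\mathcal F=\mathcal O_x^{\oplus2}$ and $\mathcal K=\mathcal O_x$. Then the map in (4.2.1)(b) fails to be injective for $i=w+1$, for every algebra $B$ over $[0,w]$ and every $p$.
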